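\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs,fullpage,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}{Fact}
\theoremstyle{remark}\newtheorem{remark}{Remark}
\def\RR{\mathbb R}\def\ZZ{\mathbb Z}\def\EE{\mathbb E}\def\PP{\mathbb P}
\def\cM{\mathcal M}\def\cN{\mathcal N}
\def\TV{{\rm TV}}\def\ov{{\rm ov}}\def\BC{{\rm BC}}
\def\eps{\varepsilon}\def\wh{\widehat}\def\wt{\widetilde}\def\T{\top}

\title{The Separation Threshold for Learning Gaussian Mixtures\\ with Arbitrary Covariances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How far apart must the $k$ components of a Gaussian mixture be for polynomially many samples to determine them? For spherical components the answer is known, and in fixed dimension a constant separation is enough. We answer the question for arbitrary covariances, measuring separation by the overlap $1-\TV$ between two components.

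The threshold is overlap $k^{-1}$, and the exponent is sharp. For every $c<1$, nearly equal-weight mixtures with all overlaps below $k^{-c}$ require $\exp(k^{\gamma})$ samples, for some $\gamma>0$ and in a dimension that depends only on $c$. Dimension three suffices for every $c<1/2$. Overlap at most a small constant times $1/k$ gives polynomial sample complexity in every dimension. We also determine the dimensions in which constant separation suffices. On the line it does, provided that the variances are polynomially related, and a vanishing separation does not. In the plane, and hence in all higher dimensions, no constant separation does.
\end{abstract}
{\em Keywords:} Gaussian mixture models; Identifiability; Minimax lower bounds; Sample complexity; Separation.

\section{Introduction}

Gaussian mixtures describe a population made of several groups, and they are often fitted in order to recover those groups. This can be much harder than estimating the density, because very different lists of components may have almost the same sum. The usual remedy is to assume that the components are separated.

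We observe $n$ i.i.d.\ samples from the density
\begin{equation}\label{model}
P=\sum_{i=1}^k w_i\,g_i,\qquad g_i=\cN_d(\mu_i,\Sigma_i),
\end{equation}
in which the weights, the means and the positive definite covariances are all unknown. Components can be easy to tell apart even when their means coincide, so separation is measured by the affine invariant {\em overlap}
\[
\ov(g,g')=\int\min(g,g')=1-\TV(g,g').
\]
We ask how small the overlaps must be for ${\rm poly}(k,d)$ samples to determine the components. Earlier work covers three situations.
\begin{itemize}
\item {\em Arbitrarily small separation.} Moment methods use polynomially many samples for fixed $k$ \cite{MV,BS}. An exponential dependence on $k$ is unavoidable \cite{MV}.
\item {\em Separated spherical components.} Regev and Vijayaraghavan \cite{RV} showed that a distance of order $\sqrt{\log k}$ between the means is necessary and sufficient, and that a constant distance suffices in fixed dimension.
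\item {\em Separated components with arbitrary covariances.} The guarantees of \cite{DHKK,BK} are polynomial only for fixed $k$.
\end{itemize}
The analogue of the Regev--Vijayaraghavan theorem for model \eqref{model} has remained open. After settling the identity-covariance case in low dimension, Qiao et al.\ \cite[Section 1.1]{QGRDZ} proposed the extension to general Gaussians, ``even in one dimension''. We find the threshold for sample complexity, and show that the spherical theory does not extend.

\subsection{Related literature}

Two identity-covariance Gaussians at a large distance $\Delta$ have overlap $\exp\{-(1+o(1))\Delta^2/8\}$. In these terms, \cite{RV} proves a polynomial upper bound at overlap $k^{-C}$, and a lower bound of $k^{\omega(1)}$ at overlap $k^{-o(1)}$ in growing dimension. The latter strengthens \cite{ABGRV}. Kwon and Caramanis \cite{KC} reduced the sample size in the upper bound, and Liu and Li \cite{LL} gave an efficient algorithm at nearly the same separation. In fixed dimension the overlap may even tend slowly to one \cite{Moitra,QGRDZ}.

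For arbitrary covariances, we know of no information-theoretic lower bound under separation beyond those inherited from the spherical case. The lower bound of \cite{DKS} concerns statistical query algorithms in high dimension. The identifiability theorems of \cite{LM,BDJKKV} treat $k$ as a constant. Stability and convergence rates under separation are also studied in \cite{ZM,NLRH}. Table \ref{tab} compares the results that track the dependence on $k$.

\begin{table}[ht]
\centering\small
\caption{Samples needed to recover all components to constant accuracy. Weights are of order $1/k$, and $V$ bounds the ratio of any two variances.}\label{tab}
\begin{tabular}{lllll}
\toprule
 & Covariances & Dimension & Overlap & Sample size\\
\midrule
\cite{MV} & common & $1$ & $1-\Theta(k^{-1/2})$ & $\ge e^{\Omega(k)}$\\
\cite{RV} & identity & growing & $k^{-o(1)}$ & $\ge k^{\omega(1)}$\\
\cite{RV,KC} & identity & any & $k^{-C}$ & $\le{\rm poly}(k,d)$\\
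\cite{QGRDZ} & identity & fixed & any constant & $\le{\rm poly}(k)$\\
\cite{DHKK} & arbitrary & any & $f(k)$ & $\le d^{F(k)}$\\
\midrule
This work & arbitrary & $2r+1$ & $k^{-c}$, $c<r/(r+1)$ & $\ge \exp(k^\gamma)/3$\\
 & arbitrary & any & $\eta_0/k$ & $\le\wt O(k^3d^2)$\\
 & arbitrary & $2$ & any constant & $\ge k^{\gamma\log\log k}$\\
 & arbitrary & $1$ & any constant & $\le{\rm poly}(k,V)$\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Our contributions}

\subsubsection{A sharp threshold at overlap $1/k$}

Our main result, Theorem \ref{thm_lower}, constructs two mixtures in $\RR^{2r+1}$ at total variation distance at most $\exp(-k^\gamma)$. Their weights are within a factor two of $1/k$, they share only $o(k)$ components, and any two distinct components have overlap at most $k^{-c}$. Here $c$ is any number below $r/(r+1)$. Compared with \cite{RV}, the overlap is polynomially small, the dimension is fixed, and the lower bound is exponential in a power of $k$.

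Theorem \ref{thm_stable} shows that no such example exists with $c>1$, in any dimension. The sample complexity therefore jumps from stretched exponential to polynomial at $c=1$. This is also the exponent at which pairwise overlap bounds start to guarantee accurate classification with {\em known} parameters.

\subsubsection{Constant separation suffices only on the line}

Theorem \ref{thm_lower} rules out constant separation for $d\ge3$. Theorem \ref{thm_plane} rules it out for $d=2$ by a different construction. For $d=1$, Theorem \ref{thm_line} shows that every constant separation suffices, even for components nested inside one another, and that the degree of the polynomial must diverge as the separation tends to zero.

\medskip
Section \ref{sec_setup} defines the estimation problem. Section \ref{sec_threshold} gives the threshold, and Section \ref{sec_low} treats the plane and the line. Complete proofs are in the appendices. All our results concern sample size; we make no claim about running time.

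\paragraph{Notation.} Distributions are identified with their densities, so $\TV(P,Q)=\|P-Q\|_1/2$. We write $|x|$ and $|x|_\infty$ for the Euclidean and maximum norms, and $[n]=\{1,\ldots,n\}$. The Bhattacharyya coefficient $\BC(g,g')=\int\sqrt{gg'}$ is an upper bound on $\ov(g,g')$. The symbol $\wt O$ hides logarithmic factors. Constants $C$ may change between occurrences, and each proof says what they depend on.

\section{The estimation problem}\label{sec_setup}

Let $\cM(k,d,\rho)$ be the set of mixtures \eqref{model} with
\[
\frac1{3k}\le w_i\le\frac3k,\qquad \ov(g_i,g_j)\le\rho\quad(i\ne j).
\]
For mixtures $P,Q$ with weighted components $p_i=w_ig_i$ and $q_i=w_i'g_i'$, we use the metric
\[
\ell(P,Q)=k\,\min_{\tau}\max_{i\in[k]}\|p_i-q_{\tau(i)}\|_1,
\]
where $\tau$ ranges over permutations. It controls both the weights and the components, because
\begin{equation}\label{eq_weights}
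|w-w'|\le\|wg-w'g'\|_1,\qquad w\,\TV(g,g')\le\|wg-w'g'\|_1 .
\end{equation}
The sample complexity $n^*(\cM,\eps)$ of a class $\cM$ is the least $n$ for which some estimator satisfies $\ell(\wh P,P)\le\eps$ with probability at least $2/3$, for every $P\in\cM$.

Both kinds of bound reduce to comparing $\ell$ with $\TV$. Call $P,Q\in\cM$ {\em $\rho$-distinct} if some component of $P$ has overlap at most $\rho$ with every component of $Q$. Then $\ell(P,Q)\ge(1-\rho)/3$ by \eqref{eq_weights}. An estimator with accuracy $\eps<(1-\rho)/6$ tests $P$ against $Q$, so $1/3\le\TV(P^{\otimes n},Q^{\otimes n})\le n\TV(P,Q)$. Thus
\begin{equation}\label{eq_lecam}
n^*(\cM,\eps)\ge\frac1{3\TV(P,Q)}.
\end{equation}
For upper bounds we use the following result.

\begin{fact}[Ashtiani et al.\ \cite{ABHLMP}]\label{fact_density}
From $\wt O(kd^2/\eps^2)$ samples of any mixture \eqref{model}, one can compute a density within total variation distance $\eps$ of it, with probability at least $2/3$.
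\end{fact}

Given such an estimate at accuracy $\eps'$, select a member of $\cM$ within $2\eps'$ of it from a fixed countable $\TV$-dense subset. The result is within $3\eps'$ of the truth. Hence, for $A\ge1$,
\begin{equation}\label{eq_reduce}
\ell(P,Q)\le A\,\TV(P,Q)\ \text{ for all }P,Q\in\cM\quad\Longrightarrow\quad n^*(\cM,\eps)=\wt O(A^2kd^2/\eps^2).
\end{equation}

\section{The separation threshold}\label{sec_threshold}

\subsection{Exponential lower bounds at polynomially small overlap}

\begin{theorem}\label{thm_lower}
Let $d\ge3$, $r=\lfloor(d-1)/2\rfloor$ and $0<c<r/(r+1)$. There is $\gamma>0$ such that, for all large $k$, some $P,Q\in\cM(k,d,k^{-c})$ satisfy
\[
\TV(P,Q)\le\exp(-k^\gamma),
\]
while all but $o(k)$ components of $P$ have overlap at most $k^{-c}$ with every component of $Q$. In particular, $n^*(\cM(k,d,k^{-c}),1/10)\ge\exp(k^\gamma)/3$.
\end{theorem}
\begin{proof}
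See Appendix \ref{app_lower}.
\end{proof}

\begin{remark}[The hard instances]
The overlap bounds hold even with $\BC$ in place of $\ov$. All means, covariances and inverse covariances are bounded by a power of $k$. The difficulty is not confined to a few components: no list of $k$ Gaussians locates two thirds of the components of both $P$ and $Q$ to total variation distance $1/4$.
\end{remark}

\paragraph{Proof sketch of Theorem \ref{thm_lower}.}
Each component is concentrated near an $r$-dimensional affine subspace $\{(u,Au+z)\}$ and has length $N$ along it. We use a family of integer slopes $A$ whose differences have full rank, so components with different slopes have overlap at most $N^{-r}$. For each slope, $z$ ranges over about $N^{r+1}$ lattice points, which makes the sum nearly periodic. A periodic function has only a few relevant frequencies, and their number does not grow with $N$. By counting, two disjoint sets of slopes have the same Fourier coefficients at all those frequencies. Their sums are then exponentially close, with $k\approx N^{r+1}$ components and overlap $N^{-r}\approx k^{-r/(r+1)}$.

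Pigeonhole arguments were used for mixtures in \cite{RV}. Our two sets of slopes form a switching component in the sense of discrete tomography, with additional equalities of Prouhet--Tarry--Escott type; see \cite{AT,AL} for those notions and for the counting method. The slopes are a number-field version of rank-metric codes \cite{Gabidulin}.

\subsection{Optimality of the exponent}

A finite family of weighted Gaussians $w_ig_i$ is {\em $\eta$-clusterable} if there are disjoint sets $A_i$ with $g_i(A_i)\ge1-\eta$. Every member of $\cM(k,d,\rho)$ is $k\rho$-clusterable. Indeed, assign each point to a component with the largest $g_i$; outside $A_i$ we then have $g_i\le\sum_{j\ne i}\min(g_i,g_j)$.

\begin{theorem}\label{thm_stable}
There are absolute constants $\eta_0,C>0$ such that any two $\eta_0$-clusterable mixtures of $k$ Gaussians in $\RR^d$ satisfy
\[
\min_\tau\sum_{i=1}^k\|p_i-q_{\tau(i)}\|_1\le C\,\|P-Q\|_1 .
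\]
\end{theorem}
\begin{proof}
See Appendix \ref{app_stable}.
\end{proof}

\paragraph{Proof sketch of Theorem \ref{thm_stable}.}
Once components are roughly matched, a diagonal dominance argument in the spirit of \cite{RV} gives the linear bound. The main task is to exclude that a component of $P$ is pieced together from many components of $Q$. Along a random arc joining two independent samples, each log density ratio is a trigonometric polynomial of degree two. It cannot change abruptly, so one piece cannot hand over to another without leaving a visible error.

\medskip
Theorems \ref{thm_lower} and \ref{thm_stable}, together with \eqref{eq_reduce}, give the threshold.

\begin{cor}\label{cor_threshold}
If $\rho\le\eta_0/k$, then $n^*(\cM(k,d,\rho),\eps)=\wt O(k^3d^2/\eps^2)$ for all $k$, $d$ and $\eps\in(0,1)$. If $\rho=k^{-c}$ with $0<c<1$, then $n^*(\cM(k,d,\rho),1/10)\ge\exp(k^{\Omega(1)})$ for every fixed $d\ge2\lceil1/(1-c)\rceil+1$.
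\end{cor}

\section{Constant separation in dimensions one and two}\label{sec_low}

\subsection{A superpolynomial lower bound in the plane}

\begin{theorem}\label{thm_plane}
For every $\rho\in(0,1)$ there is $\gamma>0$ such that, for all large $k$ and all $\eps<(1-\rho)/6$,
\[
n^*(\cM(k,2,\rho),\eps)\ge k^{\gamma\log\log k}.
\]
This remains true if all covariance eigenvalues must lie between two fixed powers of $k$, which depend only on $\rho$.
\end{theorem}
\begin{proof}
See Appendix \ref{app_plane}.
\end{proof}

\paragraph{Proof sketch of Theorem \ref{thm_plane}.}
A randomly shifted sparse lattice of needle-shaped Gaussians gives an unbiased approximation to a plane wave. Needles of very different lengths are separated from each other. We can therefore average $n$ such approximations and reduce the error by a factor of order $\sqrt n$. Repeating this on the residual at $n$ successively smaller widths gives error $e^{-\Omega(n\log n)}$ with $e^{O(n)}$ components. The averaging is Maurey's empirical method \cite{Pisier}, and the geometry resembles that of curvelets \cite{CD}.

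\subsection{The threshold on the line}

Let $\cM_V(k,\rho)$ consist of the members of $\cM(k,1,\rho)$ whose variances lie in $[1,V]$.

\begin{theorem}\label{thm_line}
\begin{itemize}
\item[(a)] For every $\rho\in(0,1)$ there is $C=C(\rho)$ such that $\ell(P,Q)\le CV^Ck\,\TV(P,Q)$ for all $k$, $V$ and $P,Q\in\cM_V(k,\rho)$. Hence $n^*(\cM_V(k,\rho),\eps)=\wt O(V^{2C}k^3/\eps^2)$.
\item[(b)] For every $\rho\in[0.98,1)$, all large $k$ and all $\eps<(1-\rho)/6$,
\[
n^*(\cM_{k^2}(k,\rho),\eps)\ge k^{1/(4(1-\rho)^2)}.
\]
\end{itemize}
\end{theorem}
\begin{proof}
Part (b) is proved in Appendix \ref{app_line_lower} and part (a) in Appendix \ref{app_line_upper}.
\end{proof}

With equal variances, a separation of order $1/\sqrt{\log k}$ suffices on the line \cite{Moitra,QGRDZ}. Theorem \ref{thm_line} shows that polynomially related variances raise the threshold to a constant.

\begin{remark}[What is not determined]
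The exponent $1$ in Corollary \ref{cor_threshold} is sharp when the dimension may be any constant. For one given $d\ge3$, we only place the critical exponent in $[r/(r+1),1]$. In the plane we do not know how fast the overlap must tend to zero. The constant in Theorem \ref{thm_line}(a) comes from a compactness argument and is not explicit.
\end{remark}

\appendix

\section{Proof of Theorem \ref{thm_lower}: the exponential lower bound}\label{app_lower}

Appending an independent standard normal coordinate changes neither overlaps nor total variation distances, so we take $d=2r+1$. Put $q=r+1$. Constants depend only on $r$. The construction has integer parameters $N\ge1$ and $L$, with $L$ large in terms of $r$. Set
\[
h=L^{5q},\qquad M=hNL^2,\qquad R=L^2M .
\]

\subsection{A family of nearly disjoint components}

The number $\vartheta=2^{1/q}$ has degree $q$ over $\mathbb Q$. For $\alpha\in\ZZ^q$, let $A_\alpha$ be the $q\times r$ matrix, in the power basis, of multiplication by $\sum_{j=1}^q\alpha_j\vartheta^{j-1}$ from ${\rm span}_{\mathbb Q}\{1,\ldots,\vartheta^{r-1}\}$ to $\mathbb Q(\vartheta)$. It is linear in $\alpha$, and its entries are integers bounded by $2|\alpha|_\infty$. If $\alpha\ne0$ it has rank $r$, because $\mathbb Q(\vartheta)$ is a field. In that case $\det(A_\alpha^\T A_\alpha)$ is a positive integer.

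For $\alpha,z\in\ZZ^q$, let $g_{\alpha,z}$ be the Gaussian law of
\[
(U,\ A_\alpha U+z+W/L),\qquad U\sim\cN_r(0,N^2I),\quad W\sim\cN_q(0,I)\quad\text{independent}.
\]

\begin{lemma}\label{lem_overlap}
If $(\alpha,z)\ne(\alpha',z')$, then $\BC(g_{\alpha,z},g_{\alpha',z'})\le\max\{N^{-r},e^{-L^2/8}\}$.
\end{lemma}
\begin{proof}
Write $A=A_{\alpha-\alpha'}$. Conditioning on $U$ gives $\BC=\EE\exp(-L^2|AU+z-z'|^2/8)$. If $\alpha=\alpha'$, this is at most $e^{-L^2/8}$. Otherwise $|Au+z-z'|\ge|A(u-u_0)|$, where $u_0$ minimizes the left side. Bounding the density of $U$ by its maximum,
\[
\BC\le(2\pi N^2)^{-r/2}\int e^{-L^2|Au|^2/8}\,du=\Bigl(\frac2{NL}\Bigr)^r\det(A^\T A)^{-1/2}\le N^{-r}.\qedhere
\]
\end{proof}

\subsection{Two sets of slopes with equal low-frequency sums}

\begin{lemma}\label{lem_switch}
There are disjoint sets $S_+,S_-\subset\{0,\ldots,h-1\}^q$ of the same size $s\ge1$ such that $\sigma=1_{S_+}-1_{S_-}$ satisfies
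\[
\sum_\alpha\sigma_\alpha\,p(\alpha)\,e^{-2\pi i\,m^\T A_\alpha u}=0
\]
for all $u\in\RR^r$, all $m\in\ZZ^q$ with $|m|_\infty\le L^2$, and all polynomials $p$ of degree at most $L$.
\end{lemma}
\begin{proof}
To each $S\subset\{0,\ldots,h-1\}^q$ attach the list of integers
\[
\sum_{\alpha\in S:\ A_\alpha^\T m=y}\alpha^\beta\ \in[0,h^{q+L}].
\]
The list is indexed by $m$ as in the statement, by $y\in\ZZ^r$ with $|y|_\infty\le2qhL^2$, and by multi-indices $\beta$ of degree at most $L$. The range of $y$ includes every possible value of $A_\alpha^\T m$. There are at most $CL^{2q}(hL^2)^rL^q$ indices, so the binary logarithm of the number of possible lists is at most
\[
Ch^rL^{3q+2r+1}\log h=Ch^rL^{5q-1}\log h<h^q .
\]
As there are $2^{h^q}$ subsets, two distinct ones have the same list. Remove their intersection to obtain $S_+$ and $S_-$. The index $(m,y,\beta)=0$ shows that these have equal size. The stated identity follows by grouping its terms according to $y=A_\alpha^\T m$.
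\end{proof}

\subsection{Exponential cancellation}

Let $\omega:\ZZ^q\to[0,1]$ be the indicator of $\{0,\ldots,R-1\}^q$ convolved $L$ times with the uniform distribution on $\{0,\ldots,M-1\}^q$. It has sum $R^q$, vanishes outside $Z=\{0,\ldots,R+LM-1\}^q$, and equals one on $Z^\circ=\{LM,\ldots,R-1\}^q$. Note that $|Z\setminus Z^\circ|\le C|Z^\circ|/L$.

\begin{lemma}\label{lem_cancel}
Let $F=\sum_{\alpha,z}\sigma_\alpha\,\omega(z)\,g_{\alpha,z}$ and $T=2sR^q$. Then $\|F\|_1\le CT(RL^2)^q\,2^{-L}$.
\end{lemma}
\begin{proof}
Write $F(u,v)$ as the density of $U$ at $u$ times $F_u(v)$. Then $\|F\|_1=\EE\|F_U\|_1$, and $\|F_u\|_1\le T$ for every $u$. Since $\PP(|U|_\infty>NL)\le2^{-L}$, it suffices to treat $|u|_\infty\le NL$. The Fourier transform in $v$ is
\[
\wh F_u(\xi)=e^{-2\pi^2|\xi|^2/L^2}\,\wh\omega(\xi)\,G_u(\xi),\qquad
\wh\omega(\xi)=\sum_z\omega(z)e^{-2\pi i\,\xi^\T z},\quad
G_u(\xi)=\sum_\alpha\sigma_\alpha e^{-2\pi i\,\xi^\T A_\alpha u}.
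\]
Always $|\wh\omega|\le R^q$ and $|G_u|\le2s$. We claim that
\begin{equation}\label{eq_small}
|\wh\omega(\xi)\,G_u(\xi)|\le2^{-L}T\qquad\text{whenever }|\xi|_\infty\le L^2 .
\end{equation}

Suppose first that some coordinate $\xi_j$ is at distance at least $1/M$ from $\ZZ$. Then
\[
\Bigl|\frac1M\sum_{t=0}^{M-1}e^{-2\pi i\xi_jt}\Bigr|\le\frac1{M|\sin\pi\xi_j|}\le\frac12,
\]
so $|\wh\omega(\xi)|\le2^{-L}R^q$.

Otherwise $\xi=m+\zeta$ with $m\in\ZZ^q$, $|m|_\infty\le L^2$ and $|\zeta|_\infty<1/M$. For $\alpha\in S_+\cup S_-$,
\[
|2\pi\,\zeta^\T A_\alpha u|\le4\pi qr\,hNL/M\le1/2 .
\]
Thus $e^{-2\pi i\zeta^\T A_\alpha u}$ is within $2^{-L}$ of its Taylor polynomial of degree $L$, which is a polynomial in $\alpha$. By Lemma \ref{lem_switch}, that polynomial contributes zero to $G_u(\xi)$. Hence $|G_u(\xi)|\le2^{-L}\cdot2s$, which proves \eqref{eq_small}.

The Gaussian factor has integral at most $2^{-L}$ over $|\xi|_\infty>L^2$. Fourier inversion therefore gives $\|F_u\|_\infty\le CTL^{2q}2^{-L}$. All the centers $A_\alpha u+z$ lie in $[-2R,2R]^q$, so $|F_u|$ has integral at most $2^{-L}T$ outside $[-3R,3R]^q$. Integrating the uniform bound over this last cube proves the lemma.
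\end{proof}

\subsection{Construction of the two mixtures}

To remove the small values of $\omega$, we add the same boundary terms to both sides:
\[
F_\pm=\sum_{\alpha\in S_\pm}\sum_{z\in Z}\omega(z)\,g_{\alpha,z}+\sum_{\alpha\in S_+\cup S_-}\ \sum_{z\in Z\setminus Z^\circ}g_{\alpha,z}.
\]
Then $F_+-F_-=F$, and $F_+,F_-$ have equal mass. Each has $k_0=s(|Z^\circ|+2|Z\setminus Z^\circ|)$ components, with coefficients in $[1,2]$. At least $s|Z^\circ|\ge(1-C/L)k_0$ components of $F_+$ do not occur in $F_-$. Moreover,
\[
T\le2k_0,\qquad k_0\le C(hR)^q=CN^qL^{q(10q+4)} .
\]

Since $cq/r<1$, we can fix $\gamma>0$ with $cq/r+2\gamma q(10q+4)<1$. Given $k$, take $N=\lceil k^{c/r}\rceil$ and $L=\lceil k^{2\gamma}\rceil$. Then $(hR)^q=o(k)$, so $k_0=o(k)$. For large $k$ the bound in Lemma \ref{lem_overlap} is at most $k^{-c}$.

Add up $\lfloor k/k_0\rfloor$ copies of $F_+$, shifting the first coordinate of $z$ by a different multiple of $3R$ in each copy. Do the same with $F_-$. Add the same unused components $g_{0,z}$, with coefficient one, to both sums until each has $k$ components. Divide by the common mass, which lies in $[k,2k]$, to obtain $P$ and $Q$.

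The weights lie in $[1/(2k),2/k]$. Lemma \ref{lem_overlap} applies to any two distinct components that occur, and all but $o(k)$ components of $P$ are absent from $Q$. Finally, Lemma \ref{lem_cancel} gives
\[
\|P-Q\|_1\le\|F\|_1/k_0\le C(RL^2)^q2^{-L}\le Ck\,2^{-L}\le\exp(-k^\gamma)
\]
for large $k$. The bound on $n^*$ follows from \eqref{eq_lecam}.\qed

\section{Proof of Theorem \ref{thm_stable}: stability of clusterable mixtures}\label{app_stable}

All constants in this appendix are absolute.

\subsection{Quadratic polynomials under a Gaussian law}

Let $H$ be a polynomial of degree at most two, and let $\|H\|_{g,m}$ be its norm in $L^m(g)$ for a Gaussian $g$. Hypercontractivity \cite[Chapter 5]{Janson} gives $\|H\|_{g,m}\le(m-1)\|H\|_{g,2}$ for $m\ge2$. The case $m=4$, with the Paley--Zygmund and H\"older inequalities, yields
\begin{equation}\label{eq_PZ}
g\bigl\{|H|\ge\|H\|_{g,2}/2\bigr\}\ge1/144,\qquad\|H\|_{g,1}\ge\|H\|_{g,2}/9 .
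\end{equation}
Expanding the exponential gives $\|e^H-1-H\|_{g,2}\le\sum_{m\ge2}(2e\|H\|_{g,2})^m$. We can therefore fix $\kappa\in(0,10^{-5}]$ such that $\|H\|_{g,2}\le\kappa$ implies
\[
\|e^H-1\|_{g,2}\le2\|H\|_{g,2}\le20\,\|e^H-1\|_{g,1}.
\]
Call $p=wg$ and $q=w'g'$ {\em close} if $\|\log(q/p)\|_{g,2}\le\kappa$. For a close pair and any measurable set $E$, \eqref{eq_weights} and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq_close}
\TV(g,g')\le2\kappa,\qquad\int_E|p-q|\le20\sqrt{g(E)}\ \|p-q\|_1 .
\end{equation}

We need two further standard facts. First, there is $K\ge1$ such that every trigonometric polynomial $f$ of degree at most two satisfies
\begin{equation}\label{eq_markov}
\max_{[0,b]}|f'|\le\frac Kb\max_{[0,b]}|f|,\qquad0<b\le\pi/2 .
\end{equation}
This follows from Markov's inequality for the quartic $(1+x^2)^2f(2\arctan x)$ on $[0,\tan(b/2)]$. Second, the maximal ergodic theorem \cite{Wiener} states that, for a probability-preserving flow $(T_t)$ and $f\ge0$,
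\begin{equation}\label{eq_maximal}
\PP\Bigl\{\sup_{b>0}\frac1b\int_0^bf\circ T_t\,dt>\lambda\Bigr\}\le\frac{\EE f}\lambda .
\end{equation}

\subsection{Existence of one close pair}

\begin{lemma}\label{lem_pair}
There is $\eta_0\in(0,10^{-5}]$ with the following property. Let $(p_i)$ and $(q_j)$ be two $\eta_0$-clusterable families with combined mass $u>0$. If $\|\sum_ip_i-\sum_jq_j\|_1\le3\eta_0u$, then some pair $(p_i,q_j)$ is close.
\end{lemma}
\begin{proof}
Write $\eta=\eta_0$, to be chosen small. Each family has mass at least $u/3$. Enlarge the two systems of disjoint sets to partitions $(A_i)$ and $(B_j)$ of $\RR^d$, and put
\[
e=\Bigl|\sum_ip_i-\sum_jq_j\Bigr|+\sum_ip_i1_{A_i^c}+\sum_jq_j1_{B_j^c}.
\]
Then $\int e\le4\eta u$, so some $i$ has $\int_{A_i}e\le12\eta w_i$. Fix this $i$, and change coordinates so that $g=g_i$ is standard normal. The set
\[
G=\{x\in A_i:\ e(x)\le\sqrt\eta\,p_i(x)\}
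\]
has $g(G^c)\le13\sqrt\eta$. On $A_i\cap B_j$ we have $|q_j-p_i|\le e$, and $q_l\le e$ for $l\ne j$. Hence the quadratics $H_l=\log(q_l/p_i)$ satisfy, on $G\cap B_j$,
\begin{equation}\label{eq_gap}
|H_j|\le2\sqrt\eta\le1/4,\qquad H_l<-1\quad(l\ne j).
\end{equation}
In particular, no $|H_l|$ takes a value in $[1/2,1]$ on $G$.

Let $X,Y$ be independent with law $g$, and let $X_t=X\cos t+Y\sin t$. Rotation of $(X,Y)$ is a probability-preserving flow. By \eqref{eq_maximal}, with probability at least $1-C\sqrt\eta$,
\begin{equation}\label{eq_event}
X\in G,\qquad Y\in G,\qquad\frac1b\int_0^b1\{X_t\notin G\}\,dt\le\frac1{3K}\quad\text{for all }b>0 .
\end{equation}
On this event, let $j$ be the index with $X\in B_j$. The function $f(t)=H_j(X_t)$ is a trigonometric polynomial of degree at most two, with $|f(0)|\le1/4$. Suppose that $|f|$ first reaches $1$ at some $b\le\pi/2$. By \eqref{eq_markov}, $|f|\in[1/2,1]$ on $[b-b/(2K),b]$. Then $X_t\notin G$ throughout that interval, contrary to \eqref{eq_event}. Thus $|H_j(Y)|=|f(\pi/2)|<1$, and \eqref{eq_gap} forces $Y\in B_j$.

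Since $X$ and $Y$ are independent,
\[
\max_jg(G\cap B_j)\ge\sum_jg(G\cap B_j)^2\ge1-C\sqrt\eta>143/144 .
\]
For the maximizing $j$, \eqref{eq_PZ} and \eqref{eq_gap} give $\|H_j\|_{g,2}\le4\sqrt\eta$. This is at most $\kappa$ for small $\eta$.
\end{proof}

\subsection{Matching all components}

Let $\delta=\|P-Q\|_1$, and let $(A_i)$ and $(B_j)$ witness clusterability. Choose a maximal matching consisting of close pairs. For a matched pair $m=(i,j)$, put $f_m=p_i-q_j$ and $E_m=A_i\cap B_j$. Let $D=\sum_m\|f_m\|_1$, and let $u$ be the combined mass of the unmatched components.

The sets $E_m$ are disjoint, and $g_i(E_m^c)\le2\eta_0+2\kappa$ by \eqref{eq_close}. The second part of \eqref{eq_close} then gives $\int_{E_m^c}|f_m|\le\|f_m\|_1/4$. The unmatched components put mass at most $\eta_0u$ on $\bigcup_mE_m$. Integrating $|P-Q|$ over this union gives
\[
\delta\ge\sum_m\int_{E_m}|f_m|-\sum_m\int_{E_m^c}|f_m|-\eta_0u\ge D/2-\eta_0u .
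\]
So $D\le2\delta+2\eta_0u$, and the unmatched parts of $P$ and $Q$ differ in $L^1$ by at most $\delta+D\le3\delta+2\eta_0u$.

If $\eta_0u>3\delta$, Lemma \ref{lem_pair} finds a close pair among the unmatched components, contrary to maximality. Therefore $u\le3\delta/\eta_0$ and $D\le8\delta$. Any completion of the matching to a permutation has total cost at most $D+u\le C\delta$.\qed

\section{Proofs of the lower bounds in Section \ref{sec_low}}

\subsection{From a signed relation to two mixtures}

\begin{lemma}\label{lem_balance}
Let $g_0,\ldots,g_m$ be Gaussians with pairwise overlaps at most $\rho$. Suppose that $\|g_0-\sum_{j=1}^mc_jg_j\|_1\le\eps$ for some real $c_j$. For every $k\ge2m+1$ there are $\rho$-distinct $P,Q\in\cM(k,d,\rho)$, made of translates of the $g_j$, with $\TV(P,Q)\le\eps/k$.
\end{lemma}
\begin{proof}
After dividing the relation by its coefficient of largest modulus and relabeling, we may assume $|c_j|\le1$. Put $G=g_0+\sum_{j\ge1}(2-c_j)g_j$ and $G'=\sum_{j\ge1}2g_j$, so $\|G-G'\|_1\le\eps$. Let $T$ be translation by a sufficiently long vector. Add the same $k-2m-1$ distant translates of $g_0$ to $G+TG'$ and to $G'+TG$. Both sums have $k$ components with coefficients in $[1,3]$, and they have equal mass. Only the first contains $g_0$. Normalizing proves the claim.
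\end{proof}

\subsection{Proof of Theorem \ref{thm_plane}}\label{app_plane}

Fix an integer $R\ge2$, large in terms of $\rho$. Constants depend on $R$. Let $n$ be large, and put $\sigma_j=(3R)^{-j}$.

\paragraph{The needles.} A {\em type} is a triple $t=(j,h,\theta)$ with $j,h\in[n]$ and $\theta\in\pi R^{1-h}\{0,\ldots,R^{h-1}-1\}$. With $e=(\cos\theta,\sin\theta)^\T$, define
\[
\Sigma_t=\sigma_j^2\bigl(ee^\T+R^{2h}e_\perp e_\perp^\T\bigr),\qquad\Gamma_t=R\sigma_j\bigl(\ZZ e+R^h\ZZ e_\perp\bigr).
\]
Let $\phi_t=\cN_2(0,\Sigma_t)$ and $\wh\phi_t(\omega)=\exp(-\omega^\T\Sigma_t\omega/2)$. Let $|\Gamma_t|$ be the area of a cell of $\Gamma_t$, and let $\Gamma_t^*=\{\lambda:\lambda^\T\Gamma_t\subset2\pi\ZZ\}$. Choose independent uniform shifts $U_t\in\RR^2/\Gamma_t$. Poisson summation gives
\begin{equation}\label{eq_poisson}
e^{i\omega^\T x}=\frac{|\Gamma_t|}{\wh\phi_t(\omega)}\sum_{\mu\in\Gamma_t+U_t}e^{i\omega^\T\mu}\phi_t(x-\mu)-\sum_{\lambda\in\Gamma_t^*\setminus\{0\}}\frac{\wh\phi_t(\omega+\lambda)}{\wh\phi_t(\omega)}\,e^{-i\lambda^\T U_t}\,e^{i(\omega+\lambda)^\T x}.
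\end{equation}

For each $j,h,\omega$, fix a type $t=t(j,h,\omega)$ whose direction $e$ is within angle $\pi R^{1-h}/2$ of $\pm\omega$; for $\omega=0$ take any direction. Then $\omega^\T\Sigma_t\omega\le3R^2\sigma_j^2|\omega|^2$. Put $W_j(\omega)=\exp(\frac32R^2\sigma_j^2|\omega|^2)$. Since $\Sigma_t\succeq\sigma_j^2I$, we have $\wh\phi_t(\xi)W_{j+1}(\xi)\le\exp(-\xi^\T\Sigma_t\xi/3)$. Comparing the lattice sum with an integral in each coordinate gives, for $p\in\{1,2\}$,
\begin{equation}\label{eq_alias}
\frac1{\wh\phi_t(\omega)}\le W_j(\omega),\qquad\sum_{\lambda\in\Gamma_t^*}\bigl\{\wh\phi_t(\omega+\lambda)W_{j+1}(\omega+\lambda)\bigr\}^p\le\Bigl(1+\frac{R\sqrt{3\pi}}{2\pi}\Bigr)^2\le R^2 .
\end{equation}

\paragraph{Contraction of the residual.} Start with $f_0=1$. At step $j$, replace every plane wave $e^{i\omega^\T x}$ in $f_{j-1}$ by the average of \eqref{eq_poisson} over the $n$ types $t(j,h,\omega)$, $h\in[n]$. Let $f_j$ be the sum of the new plane waves. Then
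\[
f_j(x)=\sum_\beta a_\beta\,\chi_\beta\,e^{i\omega_\beta^\T x},
\]
where $\beta=((h_1,\lambda_1),\ldots,(h_j,\lambda_j))$ records the choices made, $\omega_\beta=\sum_l\lambda_l$, and $a_\beta$ is deterministic. The factor $\chi_\beta=\prod_le^{-i\lambda_l^\T U_{t_l}}$ involves the types $t_1,\ldots,t_j$ used along the way. Each step uses its own types and every $\lambda_l$ is nonzero. Distinct $\beta$ therefore give distinct, hence orthogonal, characters $\chi_\beta$ of the shifts.

Each step makes $n$ choices of $h$ and divides the coefficients by $n$. Induction using \eqref{eq_alias} gives
\begin{equation}\label{eq_energy}
\sum_\beta\bigl\{|a_\beta|\,W_{j+1}(\omega_\beta)\bigr\}^p\le(R^2n^{1-p})^j,\qquad p\in\{1,2\}.
\end{equation}
The case $p=1$ shows that all the series converge absolutely and that
\begin{equation}\label{eq_one}
1=\sum_t\sum_{\mu\in\Gamma_t+U_t}c_{t,\mu}\,\phi_t(x-\mu)+f_n(x),\qquad|c_{t,\mu}|\le|\Gamma_t|R^{2n}\le e^{Cn}.
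\end{equation}
The case $p=2$ gives $\EE|f_n(x)|^2\le(R^2/n)^n$ for every $x$.

\paragraph{Localization.} Let $S=R^n$ and $g_0=\cN_2(0,S^2I)$. Fix shifts for which $\int|f_n|g_0\le(R^2/n)^{n/2}$. Take real parts in \eqref{eq_one} and multiply by $g_0$. The product $g_0\,\phi_t(\cdot-\mu)$ is a multiple of a Gaussian density $g_{t,\mu}$. Its mass is at most $e^{-|\mu|^2/(4S^2)}$, because $\Sigma_t\preceq S^2I$.

There are at most $e^{Cn}$ types, and every lattice has spacing at least $e^{-Cn}$. Discarding the terms with $|\mu|>nS$ therefore costs at most $e^{Cn-n^2/8}$ in $L^1$, and leaves at most $e^{Cn}$ terms. For large $n$ we obtain a real relation of the form in Lemma \ref{lem_balance}, with $m\le e^{Cn}$ and $\eps\le\exp(-\frac13n\log n)$.

\paragraph{Separation.} The covariance of $g_{t,\mu}$ is $\Sigma_t'=(\Sigma_t^{-1}+S^{-2}I)^{-1}$, which lies between $\Sigma_t/2$ and $\Sigma_t$. Its mean is $\Sigma_t'\Sigma_t^{-1}\mu$. Two components of the same type thus have squared Mahalanobis distance at least $R^2/2$, and $\BC\le e^{-R^2/16}$.

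For different types $t,t'$, there is a direction in which the standard deviations under $\Sigma_t$ and $\Sigma_{t'}$ differ by a factor at least $R$:
\begin{itemize}
\item if $j<j'$, take $e'$;
\item if $j=j'$ and $h<h'$, take $e'_\perp$;
\item if $j=j'$ and $h=h'$, take $e$ and use $|\sin(\theta-\theta')|\ge2R^{1-h}$.
\end{itemize}
The same holds for $\Sigma_t$ and $S^2I$. After passing to $\Sigma_t'$, the factor is still at least $R/\sqrt2$. Univariate Gaussians with ratio of standard deviations $b\ge1$ have $\BC\le\sqrt{2b/(1+b^2)}$, and projection can only increase $\BC$. All overlaps are therefore at most $\rho$ once $R$ is large.

Given $k$, take $n=\lfloor(\log k)/C'\rfloor$ with $C'$ large enough that $2m+1\le k$. Lemma \ref{lem_balance} and \eqref{eq_lecam} give the stated bound. All covariance eigenvalues lie in $[e^{-Cn},e^{Cn}]$.\qed

\subsection{Proof of Theorem \ref{thm_line}(b)}\label{app_line_lower}

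Put $\delta=2(1-\rho)\le0.04$, $\beta=e^{-1/\delta^2}$, $s_j=4^{-j}$ and $b_j=\delta\sqrt{s_j}$. Write $\phi_s=\cN(0,s)$. As a function of $z$, the summand below is proportional to a Gaussian density of variance $s_j/6$. Poisson summation gives
\[
b_j\sum_{z\in b_j\ZZ}\phi_{s_j/2}(z-a)\,\phi_{s_j/4}(x-z)=\phi_{3s_j/4}(x-a)\{1-e_j(a,x)\},\qquad|e_j|\le2\sum_{m\ge1}e^{-\pi^2m^2/(3\delta^2)}\le\beta .
\]
Let $\nu_0$ be the point mass at zero, and let $\nu_{j+1}$ have the signed density $\int\phi_{3s_j/4}(x-a)e_j(a,x)\,\nu_j(da)$. Put $c_{j,z}=b_j(\nu_j*\phi_{s_j/2})(z)$. Integrating the identity against $\nu_j$ and convolving with $\phi_{s_j/4}$ yields
\[
\nu_j*\phi_{s_j}=\sum_zc_{j,z}\,\phi_{s_j/2}(\cdot-z)+\nu_{j+1}*\phi_{s_{j+1}} .
\]
The same computation with $|\nu_j|$ shows, by induction, that $|\nu_j|*\phi_{s_j}\le\beta^j\phi_1$ and $\sum_z|c_{j,z}|\phi_{s_j/2}(\cdot-z)\le2\phi_1$. Integrating the latter over $|x|>n$ gives $\sum_{|z|>n}|c_{j,z}|\le8e^{-n^2/2}$. For large $n$, therefore,
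\[
\Bigl\|\phi_1-\sum_{j=0}^{n-1}\ \sum_{z\in b_j\ZZ,\ |z|\le n}c_{j,z}\,\phi_{s_j/2}(\cdot-z)\Bigr\|_1\le2\beta^n .
\]

This relation has $m\le3n2^n/\delta$ terms in the sum. Unequal variances differ by a factor at least two, which gives $\BC\le(2\sqrt2/3)^{1/2}<0.98\le\rho$. Components with equal variance have means at least $\sqrt2\,\delta$ standard deviations apart, which gives $\TV\ge\delta/2=1-\rho$.

Take $n=\lceil\log k\rceil$. For large $k$ we have $2m+1\le k$, and the variance ratio is at most $4^n\le k^2$. Rescale, and apply Lemma \ref{lem_balance} and \eqref{eq_lecam} to get $n^*\ge k/(6\beta^n)\ge k^{1/\delta^2}$.\qed

\section{Proof of Theorem \ref{thm_line}(a): stability on the line}\label{app_line_upper}

We examine the Fourier transform of $P-Q$ near a high frequency adapted to its dominant term. If stability failed, a weak limit, as in Beurling's theory of interpolation \cite{Beurling}, would give an impossible relation among exponentials. Constants may depend on $\rho$.

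\subsection{Reduction to a dominant group}

Put $\delta=(1-\rho)/2$, and write $\phi_\theta=\cN(\mu,s)$ for $\theta=(\mu,s)$. For an integer $\xi\ge2$, let $\Lambda=\xi^2/2$ and
\[
D(\theta,\theta')=\frac{|\mu-\mu'|}{\sqrt{\min(s,s')}}+\xi\,\Bigl|\log\frac s{s'}\Bigr| .
\]
Since $\|\partial_\mu\phi_\theta\|_1\le s^{-1/2}$ and $\|\partial_s\phi_\theta\|_1\le s^{-1}$, we have $\|\phi_\theta-\phi_{\theta'}\|_1\le D(\theta,\theta')$.

Pair a component of $P$ with a component of $Q$ when $D\le\delta$. Two components of the same mixture are at $L^1$ distance at least $4\delta$, so no component has two partners. The components thus fall into {\em groups} of size one or two, and members of different groups have $D>\delta$. Write
\[
P-Q=\sum_jf_j,\qquad f_j=w_j\phi_{\theta_j}-w_j'\phi_{\theta_j'},\qquad D_j=D(\theta_j,\theta_j')\le1/2,
\]
with one term per group. A missing partner is given weight zero and the same parameter. Define
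\[
a_j=\Bigl|w_js_j^{-\Lambda}e^{i\xi(\mu_j-\mu_j')/\sqrt{s_j}}-w_j'(s_j')^{-\Lambda}\Bigr|+\bigl\{w_js_j^{-\Lambda}+w_j'(s_j')^{-\Lambda}\bigr\}D_j .
\]
The phase factor and the ratio $(s_j/s_j')^\Lambda$ are both within $C_\xi D_j$ of one. Hence
\begin{equation}\label{eq_group}
\|f_j\|_1\le|w_j-w_j'|+w_j'D_j\le C_\xi\,s_j^\Lambda a_j .
\end{equation}
An increasing affine change of variable preserves $D$ and $L^1$ norms, and multiplies all $a_j$ by one factor. We may therefore assume that the configuration is {\em normalized}: group $0$ maximizes $a_j$, and $\theta_0=(0,1)$.

\begin{lemma}\label{lem_dominant}
There are $\xi$ and $C$, depending only on $\rho$, such that $a_0\le C\|\sum_jf_j\|_1$ in every normalized configuration, whatever the number of components and their nonnegative weights.
\end{lemma}

After normalization all variances are at most $V$. Lemma \ref{lem_dominant} and \eqref{eq_group} give $\max_j\|f_j\|_1\le CV^\Lambda\|P-Q\|_1$. Matching the unpaired components arbitrarily at most doubles this bound. With \eqref{eq_reduce}, this proves Theorem \ref{thm_line}(a).

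\subsection{Proof of Lemma \ref{lem_dominant}}

Suppose the lemma is false. After rescaling the weights, there is for every $\xi$ a normalized configuration with $a_0=1$ and $\|\sum_jf_j\|_1\le e^{-\xi^2}$. We let $\xi\to\infty$.

\paragraph{Step 1: Fourier transforms near $\xi$.} Let $\wh f(t)=\int f(x)e^{itx}dx$ and $h_j(\eta)=e^{(\xi+\eta)^2/2}\wh f_j(\xi+\eta)$. Then $\sum_jh_j\to0$ uniformly on compact sets. For $\theta=(\mu,s)$, put
\[
\tau=\xi(s-1),\qquad y=\xi\log s,\qquad\nu=|\tau|+|y| .
\]
A direct computation gives $h_j=c_jK(\theta_j,\cdot)-c_j'K(\theta_j',\cdot)$, where $c_j=w_js_j^{-\Lambda}e^{i\xi\mu_j}$, $c_j'$ is defined likewise, and
\[
K(\theta,\eta)=\exp\bigl\{(i\mu-\tau)\eta-\Lambda(s-1-\log s)-(s-1)\eta^2/2\bigr\}.
\]
The phases $\xi(\mu_j-\mu_j')$ and $\xi(\mu_j-\mu_j')/\sqrt{s_j}$ differ by at most $|\tau_j|D_j$. Since $a_j\le1$,
\begin{equation}\label{eq_coef}
|c_j-c_j'|\le1+|\tau_j|,\qquad|c_j'|D_j\le1 .
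\end{equation}

\paragraph{Step 2: distant groups are negligible.} Fix $\psi\in C_c^\infty(\RR)$. For an absolute $c>0$ we have $\Lambda(s-1-\log s)\ge c\min(\nu^2,\xi\nu)$. On the support of $\psi$, the other real terms in the exponent of $K$ are at most $C_\psi\nu$. Differentiating $e^{-i\mu\eta}K$ at most twice in $\eta$ and once in $y$ adds only factors polynomial in $\nu$. So, for large $\xi$, all these derivatives are bounded by $C_\psi e^{-4\nu}$.

Two integrations by parts now show that $\int\psi K\,d\eta$ and its derivatives in $\mu$ and $y$ are bounded by $C_\psi e^{-4\nu}/(1+\mu^2)$. On the segment from $\theta_j$ to $\theta_j'$ in the coordinates $(\mu,y)$, we have $|y-y_j|\le D_j$, $|\mu-\mu_j|\le(1+\nu_j)D_j$ and $\nu\ge\nu_j/2-2$. The mean value inequality and \eqref{eq_coef} give
\[
\Bigl|\int\psi h_j\Bigr|\le\frac{C_\psi\,e^{-\nu_j}}{1+\mu_j^2}.
\]

At most $C(1+e^{-m/2})$ groups have $\log s_j\in[m,m+1]$ and $\mu_j$ in a given unit interval. Indeed, that region is covered by so many sets of $L^1$ diameter less than $4\delta$, each holding at most one component of either mixture. As $\nu_j\ge2|\log s_j|$, it follows that $\sum_je^{-\nu_j/2}(1+\mu_j^2)^{-3/4}\le C$. Thus, uniformly in large $\xi$,
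\begin{equation}\label{eq_tail}
\sum_{j:\ \nu_j+|\mu_j|>B}\Bigl|\int\psi h_j\Bigr|\le C_\psi B^{-1/2}.
\end{equation}

\paragraph{Step 3: the limiting relation.} Number the groups in increasing order of $\nu_j+|\mu_j|$. Pass to a diagonal subsequence along which, for each $j$, this quantity either stays bounded or tends to infinity; it is regarded as infinite if group $j$ does not exist. Let $J$ be the set of indices of the first kind. It contains $0$.

Put $z=i\mu-y$. On bounded sets of $(\mu,y,\eta)$, the function $K$ and its derivatives in $(\mu,y)$ converge uniformly to those of $\exp(z\eta-y^2/4)$. Also $D=(1+o(1))(|\mu-\mu'|+|y-y'|)$ there. By \eqref{eq_coef}, for $j\in J$,
\[
h_j(\eta)=\beta_je^{z_j\eta}+\beta_j'\,\frac{e^{z_j\eta}-e^{z_j'\eta}}{z_j-z_j'}+o(1),
\]
where
\[
\beta_j=c_je^{-y_j^2/4}-c_j'e^{-y_j'^2/4},\qquad\beta_j'=c_j'e^{-y_j'^2/4}(z_j-z_j') .
\]
Divided differences at equal points are read as derivatives. Pass to a further subsequence along which $z_j,z_j',\beta_j,\beta_j'$ converge, and use the same symbols for the limits. They have the following properties.
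\begin{itemize}
\item[(i)] $|z_j-z_j'|\le1/2$ and $|\beta_j|+|\beta_j'|\le Ce^{-y_j^2/5}$, by \eqref{eq_coef}.
\item[(ii)] $(\beta_0,\beta_0')\ne(0,0)$, since before the limit $1=a_0\le2|c_0-c_0'|+2|c_0'|D_0\le C(|\beta_0|+|\beta_0'|)$.
\item[(iii)] Each unit interval contains $\mu_j$ for at most $C$ indices $j\in J$, by Step 2 and because $s_j\to1$.
\item[(iv)] For $j\ne0$, both $z_j$ and $z_j'$ are at distance at least $\delta/2$ from $z_0$ and from $z_0'$.
\end{itemize}

For an entire function $F$, put
\[
E_j(F)=\beta_jF(z_j)+\beta_j'\,\frac{F(z_j)-F(z_j')}{z_j-z_j'} .
\]
By (i) and Cauchy's estimate,
\begin{equation}\label{eq_E}
|E_j(F)|\le Ce^{-y_j^2/5}\max_{|z-z_j|\le2}|F(z)| .
\end{equation}
Steps 1 and 2 show that
\begin{equation}\label{eq_relation}
\sum_{j\in J}E_j(F)=0
\end{equation}
for $F(z)=\int\psi(\eta)e^{z\eta}d\eta$ and every $\psi\in C_c^\infty(\RR)$.

The identity \eqref{eq_relation} extends to $F(z)=p(z)e^{z^2/10}$ for every polynomial $p$. Such an $F$ comes from a function $\psi$ that is a polynomial times $e^{-5\eta^2/2}$. Smooth cutoffs of $\psi$ give transforms converging to $F$ locally uniformly. By two integrations by parts, these transforms are bounded at $z=i\mu-y$ by $C_p(1+|y|)^{C_p}e^{y^2/10}/(1+\mu^2)$, uniformly in the cutoff. Dominated convergence applies by \eqref{eq_E} and (iii).

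\paragraph{Step 4: the contradiction.} By (ii), there is a polynomial $p_0$ of degree at most one with $E_0(p_0e^{z^2/10})=1$. For $B\ge1$, let
\[
F_B(z)=p_0(z)\,e^{z^2/10}\prod_\zeta\Bigl\{1-\frac{(z-z_0)(z-z_0')}{(\zeta-z_0)(\zeta-z_0')}\Bigr\},
\]
where $\zeta$ runs, with multiplicity, over the points $z_j,z_j'$ with $j\in J\setminus\{0\}$ and $|\mu_j|\le B$. Every factor equals one modulo $(z-z_0)(z-z_0')$, so $E_0(F_B)=1$. The factor indexed by $\zeta$ vanishes at $\zeta$, so $E_j(F_B)=0$ for the other $j$ with $|\mu_j|\le B$.

There are at most $CB$ factors by (iii), and each is bounded by $C(1+|z|)^2$ by (iv). If $|\mu_j|>B$, then $B\le|z_j|$, and \eqref{eq_E} gives
\[
|E_j(F_B)|\le(C+C|z_j|)^{C|z_j|}\,e^{-|z_j|^2/20}\le Ce^{-\mu_j^2/40}.
\]
Now \eqref{eq_relation} implies $1\le C\sum_{j:\,|\mu_j|>B}e^{-\mu_j^2/40}$. By (iii), the right side tends to zero as $B\to\infty$. This contradiction proves the lemma.\qed

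\end{document}
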